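\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\eps}{\varepsilon}

\title{A stiffness-robust preconditioner with linear cost for semi-implicit immersed boundary discretizations of thick and thin elastic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a preconditioner for the linear systems of the semi-implicit immersed boundary method in two and three dimensions. The structure may contain volumetric elastic bodies, coupled to the fluid by a B-spline kernel, as well as membranes and fibers with any local positive semidefinite stiffness matrix. The preconditioner is built from a multilevel family of divergence-free fields. Those far from the interfaces are scaled diagonally, and those near the interfaces are solved for exactly. We prove that the preconditioned spectrum is bounded above and away from zero, independently of the grid size, time step, elastic stiffness, density, viscosity and geometry. We also show that the preconditioner can be set up and applied in linear time when the interfaces have codimension at least one. An implicit step then costs a linear number of operations per digit, however stiff the structure is.
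\end{abstract}

\section{Introduction}
The immersed boundary (IB) method \cite{Pe72,Pe02} is a standard tool for simulating elastic structures in a viscous incompressible fluid. The fluid is discretized on a fixed Cartesian grid, the structure is represented by moving markers, and a regularized delta function transfers velocities and forces between the two. Since no body-fitted mesh is needed, the method is well suited to large deformations. It is used both for thin structures, such as membranes and fibers, and for thick elastic bodies discretized by finite elements \cite{LG,WVLG}.

An explicit treatment of the elastic force restricts the time step, and the restriction tightens as the stiffness grows \cite{SW}. Implicit schemes have been studied for more than thirty years \cite{TP}, and Newren et al.\ \cite{NFGK} proved that a semi-implicit scheme removes the restriction. This helps only if the resulting linear system can be solved quickly. Solvers have been based on a small-scale decomposition \cite{HS}, on the Lagrangian Schur complement \cite{MP,CFR}, on projection \cite{ZGP}, and on geometric multigrid \cite{GPG,BKAGG}. The multigrid rates reported in \cite{BKAGG} deteriorate with increasing stiffness and Reynolds number. The best recent results we know are due to Gruninger and Griffith \cite{GG}, whose coupling-aware smoother needs 9--15 iterations in two-dimensional tests with thin structures. They point out that their supporting analysis is heuristic. Parameter-uniform bounds have been proved for related elliptic problems, namely for a two-level method with interface coupling \cite{BHKMZ} and for scalar fictitious domain problems \cite{Fe}. For the IB system on $N$ cells, however, we know of no solver with a proved stiffness-independent cost of $O(N)$ per digit, even for one closed fiber in the plane. Nested dissection of the whole grid costs $O(N^{3/2})$ in two dimensions and $O(N^2)$ in three.

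We give such a solver. Let $\Gamma$ be the set of cells near thin structures, boundaries of thick bodies, and fluid interfaces. We use a multilevel family of exactly divergence-free spline fields $\Phi_\nu$, and call $\Phi_\nu$ far if its distance from $\Gamma$ is a large multiple of its width. A far field lies in a single material and has an explicit energy scale $a_\nu$. The other fields span a space graded toward $\Gamma$, on which we use an exact solver $B_*$. The preconditioner is
\[
 B=B_*+\sum_{\nu\ \mathrm{far}}a_\nu^{-1}\Phi_\nu\Phi_\nu^T .
\]
Several ingredients are known. Additive multilevel preconditioning goes back to \cite{BPX}. The commuting spline operators are adapted from the divergence-free wavelets of Lemari\'e-Rieusset \cite{LR}, and the filter estimate in Lemma~\ref{lem:fourier} is of the kind used in \cite{CDF}. Spaces graded toward a boundary or toward coefficient jumps appear in \cite{KM,SVZ}, and a local correction at an interface is used in \cite{LGR}. Our factorization follows \cite{Ge,GT}.

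We obtain the following results.
\begin{itemize}
\item[(i)] The preconditioned spectrum lies in a fixed interval $[c,C]$. For thin structures, $c$ and $C$ depend only on the dimension, whatever the force law, kernel and marker spacing.
\item[(ii)] The bound extends to thick bodies of arbitrary stiffness and shape, under the kernel and mesh conditions of Assumption~\ref{ass}. No extension, inf-sup or separation constant of the bodies enters. The density and viscosity may have arbitrary jumps.
\item[(iii)] If $\Gamma$ has codimension at least one, the set-up and each iteration take linear time, in two and in three dimensions.
\end{itemize}
Section~\ref{s2} describes the problem and states the two main theorems. Section~\ref{s3} contains estimates on the periodic grid, and Section~\ref{s4} localizes them. The spectral bound is proved in Section~\ref{s5} and the cost bound in Section~\ref{s6}. Section~\ref{s7} lists what is not covered.

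\section{Immersed boundary formulation and stiffness-robust preconditioner}\label{s2}
\subsection{Semi-implicit immersed boundary problem}
Let $d\in\{2,3\}$, let $n\ge2$ be a power of two, and divide a periodic cube into $N=n^d$ cells. The cell width is our unit of length, so the cell centers form the grid $G=(\mathbb Z/n\mathbb Z)^d$. Distances are measured in the maximum norm, and $Q(x,r)$ is the cube of grid points within distance $r$ of $x$. Grid functions are identified with periodic functions on $\mathbb Z^d$. We write $\|\cdot\|$ for the Euclidean norm over one period, and $\|\cdot\|_X$ for the norm over a set $X$.

We use the staggered (MAC) arrangement. A \emph{field} $u$ has components $u_i(x)$ stored at the face centers $x+e_i/2$. Set
\[
\begin{gathered}
 \partial_iv(x)=v(x)-v(x-e_i),\qquad \dv u=\sum_i\partial_iu_i,\qquad V=\{u:\dv u=0\},\\
 (\nabla u)_{ii}=\partial_iu_i,\qquad (\nabla u)_{ij}(x)=u_i(x+e_j)-u_i(x)\quad(i\ne j),
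\end{gathered}
\]
and let $\eps u$ be the symmetric part of $\nabla u$. Summation by parts gives
\begin{equation}\label{korn1}
 2\|\eps u\|^2=\|\nabla u\|^2+\|\dv u\|^2 .
\end{equation}
A field is \emph{affine} on a cube if each component is affine there. It is \emph{rigid} if it samples an infinitesimal rigid motion at the face centers.

Let $\varphi$ be a kernel supported in $[-w_0,w_0]$. The interpolated velocity is
\[
 (\mathcal Ju)_i(y)=\sum_{x\in\mathbb Z^d}u_i(x)\prod_{j=1}^d\varphi\bigl(y_j-x_j-\tfrac12\delta_{ij}\bigr),\qquad y\in\mathbb R^d,
\]
and $Ju$ is the vector of its values at the current marker positions $X^{\rm old}$. With density $\rho\ge0$, viscosity $\mu>0$ and a symmetric positive semidefinite stiffness matrix $K$, one step of the semi-implicit scheme \cite{NFGK,GPG,GG} is
\[
\begin{gathered}
 \frac{\rho}{\Delta t}(u-u^{\rm old})+\eps^T(2\mu\,\eps u)+\nabla p=g+J^TF,\qquad \dv u=0,\\
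 X=X^{\rm old}+\Delta t\,Ju,\qquad F=F^{\rm old}-K(X-X^{\rm old}).
\end{gathered}
\]
Here $g$ contains the explicit convection term. For constant $\mu$, the viscous term is the usual vector Laplacian on $V$. Eliminating $X$ and $F$ and testing with $V$ removes the pressure. The step becomes: find $u\in V$ such that
\begin{equation}\label{problem}
 a(u,v)=f\cdot v\qquad\forall v\in V,
\end{equation}
where $f=\rho u^{\rm old}/\Delta t+g+J^TF^{\rm old}$ and
\begin{equation}\label{energy}
 a(u,u)=u^TAu=\sum_{x\in G}\Bigl(\frac{\rho}{\Delta t}|u|^2+2\mu|\eps u|^2\Bigr)(x)+\Delta t\,(Ju)^TK(Ju).
\end{equation}
We assume that $a$ is positive definite on $V$, which is automatic if $\rho>0$.

\subsection{Structures and model energy}\label{s22}
We call $\varphi$ \emph{stable} if $\varphi\in C^{1,1}$, if $\sum_j\varphi(t-j)=1$ and $\sum_jj\varphi(t-j)=t$, and if there is $r_0$ such that
\begin{equation}\label{stable}
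 \sum_jc_j\varphi(t-j)=0\ \text{ for }|t|\le r_0\quad\Longrightarrow\quad c_0=0 .
\end{equation}
Centered B-splines of degree at least two are stable, since their translates are locally linearly independent. Such kernels are used for thick bodies in \cite{LG}. Peskin's four-point kernel is not stable, because it annihilates $c_j=(-1)^j$.

\begin{assumption}[Structures]\label{ass}
The last term in \eqref{energy} equals $(Ju)^TK_0(Ju)+\sum_De_D(u)$, where $D$ runs over a possibly empty family of thick bodies.
\begin{itemize}
\item[(a)] The thin part $K_0$ is symmetric positive semidefinite and couples only markers within distance $w$ of each other. It is otherwise arbitrary.
\item[(b)] Each body $D$ carries a shape-regular simplicial mesh whose vertices are markers and whose elements have diameter at most $\theta_0$. Its energy is $e_D=\sum_\tau e_\tau$, where $e_\tau$ is a quadratic form in the velocities of the vertices of the element $\tau$, and
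\[
 \lambda_D\int_\tau|\mathcal DU_\tau|^2\le e_\tau\le\kappa\lambda_D\int_\tau|\mathcal DU_\tau|^2 .
\]
Here $U_\tau$ is the linear interpolant of these velocities, the modulus $\lambda_D>0$ is arbitrary, and for each body $\mathcal D$ is either the gradient or the symmetric gradient.
\item[(c)] If a thick body is present, $\varphi$ is stable and $\theta_0$ is the constant of Proposition~\ref{prop:thick}.
\end{itemize}
\end{assumption}

Part (a) includes target points, springs, beams and shells. Part (b) includes linear elasticity and the neo-Hookean energy that is quadratic in the deformation gradient, at bounded distortion. It describes the nodal coupling of \cite{WVLG}.

Inside a thick body we replace the finite element energy by a grid energy. Fix an integer $\varrho\ge\max\{w_0,r_0\}+4$, and set
\[
 Y_x=x+[-\varrho,\varrho]^d,\qquad I_D=\{x\in G:Y_x\subset D\}.
\]
For an element $\tau$, let $x_\tau$ be a grid point nearest to one of its vertices. Call $\tau$ \emph{deep} if $Q(x_\tau,\varrho)\subset I_D$. Using $\mathcal D$ also for the corresponding difference operator, define
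\begin{equation}\label{ebar}
 \bar e_D(u)=\sum_{\tau\ \text{not deep}}e_\tau+\lambda_D\|\mathcal Du\|_{I_D}^2 .
\end{equation}
The \emph{model energy} $\bar a$ is obtained from $a$ by replacing each $e_D$ by $\bar e_D$. It has the form
\begin{equation}\label{model}
 \bar a(u,u)=u^T\bar Au=\sum_{x\in G}\bigl(\alpha|u|^2+\beta|\eps u|^2+\gamma|\nabla u|^2\bigr)(x)+u^TEu .
\end{equation}
The coefficients $\alpha,\beta,\gamma$ are nonnegative. The positive semidefinite matrix $E$ collects $J^TK_0J$ and the elements that are not deep. It couples only grid points within a distance $w_1$ that depends on $w$ and $w_0$.

Let $\Gamma$ be the set of grid points at which $E$ has a nonzero row, or at which $\alpha$, $\beta$ or $\gamma$ differs from its value at a neighbor. If this set is empty, add one point. On every cube that misses $\Gamma$, the coefficients are constant and $\beta>0$. The set $\Gamma$ lies within a bounded distance of the thin structures, the boundaries $\partial D$, and the jumps of $\rho$ and $\mu$.

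We say that $\Gamma$ is \emph{$\Lambda$-thin} if, for all $1\le s\le r$, its intersection with any cube of radius $r$ can be covered by $\Lambda(r/s)^{d-1}$ cubes of radius $s$. This holds, uniformly under grid refinement, when the interfaces lie on finitely many Lipschitz graphs. The graphs may touch or cross.

\subsection{Stiffness-robust preconditioner}
For $m=2,3$, define the one-dimensional subdivision operators
\[
 (R_mv)(x)=2^{1-m}\sum_k\binom m{x-2k}v(k).
\]
They preserve constants and satisfy $\partial R_3=\frac12R_2\partial$. The prolongation $R$ acts on the component $u_i$ by $R_3$ in direction $i$ and by $R_2$ in the other directions. A \emph{potential} is a family of grid functions $\psi=(\psi_{ij})_{i<j}$, and
\[
 \curl\psi=\sum_{i<j}\bigl(\partial_j\psi_{ij}\,e_i-\partial_i\psi_{ij}\,e_j\bigr)
\]
is divergence-free. Let $\widetilde R$ act on $\psi_{ij}$ by $R_3$ in directions $i,j$ and by $R_2$ in the remaining direction, if there is one. Then
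\begin{equation}\label{commute}
 R\curl=2\curl\widetilde R .
\end{equation}

A \emph{level} is a number $\ell\in\{1,2,4,\dots,n/2\}$. Let $G_\ell=(\mathbb Z/(n/\ell)\mathbb Z)^d$, and let $P_\ell=R^{\log_2\ell}$ map fields on $G_\ell$ to fields on $G$. A \emph{node} $\nu=(\ell,k,ij)$ consists of a level, a point $k\in G_\ell$ and a pair $i<j$. Its position is $x_\nu=\ell k$. With $\mathbf 1_{k,ij}$ the unit potential, set
\[
 \Phi_\nu=P_\ell\curl\mathbf 1_{k,ij}.
\]
By \eqref{commute}, $\Phi_\nu\in V$. Its support lies in $x_\nu+[0,4\ell-3]^d$.

Write $\delta(x)=\operatorname{dist}(x,\Gamma)$. The node $\nu$ is \emph{near} if $\delta(x_\nu)\le32\ell$, and \emph{far} otherwise. Let $V_*$ be spanned by the constant fields and the near $\Phi_\nu$. Define $B_*f\in V_*$ by $\bar a(B_*f,v)=f\cdot v$ for all $v\in V_*$. The preconditioner is
\begin{equation}\label{prec}
 B=B_*+\sum_{\nu\ \mathrm{far}}a_\nu^{-1}\Phi_\nu\Phi_\nu^T,\qquad
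 a_\nu=\ell^d\alpha(x_\nu)+\ell^{d-2}(\beta+\gamma)(x_\nu).
\end{equation}
Its range lies in $V$, so the preconditioned conjugate gradient (PCG) iterates for \eqref{problem} are exactly divergence-free.

\begin{theorem}[stiffness robustness]\label{thm:spec}
Under Assumption~\ref{ass}, there are constants $c,C>0$ such that
\[
 \sigma(BA|_V)\subset[c,C].
\]
Without thick bodies, $c$ and $C$ depend only on $d$. With thick bodies, they depend only on $d$, $\varphi$, $\varrho$, $\kappa$ and the shape regularity. In particular, they do not depend on $n$, $\Delta t$, $\rho$, $\mu$, $K_0$, the moduli $\lambda_D$, or the number, shape and position of the structures.
\end{theorem}

Let $N_s$ be the total number of markers, elements and nonzero entries of $K_0$. Costs are counted in exact arithmetic.

\begin{theorem}[linear cost]\label{thm:cost}
Suppose in addition that $\Gamma$ is $\Lambda$-thin. Then $B$ can be set up in $O(N+N_s)$ operations and applied in $O(N)$ operations. For $0<\eta<1$, PCG computes $\tilde u\in V$ with $a(u-\tilde u,u-\tilde u)\le\eta^2a(u,u)$ in
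\[
 O\bigl((N+N_s)\log(2/\eta)\bigr)
\]
operations, including the set-up. The implied constants depend only on $c$, $C$, $\Lambda$, $w$, $w_0$ and, if thick bodies are present, $\varrho$.
\end{theorem}

\begin{remark}
A cube with no-slip walls is covered by reflection. Reflect it across its walls, with odd normal and even tangential velocity, to obtain a periodic cube of twice the size. As the energy, take the sum of the no-slip energies of the $2^d$ copies and of the squared normal velocities on the walls. This energy is reflection invariant. For a reflected load, the solution is therefore symmetric and restricts to the no-slip solution. The model energy keeps the form \eqref{model}, with $\Gamma$ replaced by a bounded neighborhood of the walls and of the copies of $\Gamma$. The proofs below apply unchanged.
\end{remark}

\section{Estimates on the periodic grid}\label{s3}
We first expand a divergence-free field in the $\Phi_\nu$, with coefficients that are local and vanish on affine fields. We then bound the expansion by Fourier analysis. In this section and in Section~\ref{s41}, $\lesssim$ hides constants that depend only on $d$.

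\begin{lemma}\label{lem:twogrid}
There are a restriction $T$ of fields to the next coarser grid and a linear map $H$ from fields to potentials with the following properties.
\begin{itemize}
\item[(a)] If $\dv u=0$, then $\dv Tu=0$ and $u=RTu+\curl Hu$.
\item[(b)] $(Tu)(k)$ depends only on $u$ in $Q(2k,4)$, and $T$ maps affine fields to affine fields.
\item[(c)] $(Hu)(x)$ depends only on $u$ in $Q(x,4)$, through a stencil determined by $x$ modulo $2$. It vanishes if $u$ is affine on this cube.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with sequences on $\mathbb Z$, which need not be periodic. Put
\[
 b(z)=\Bigl(\frac{1+z}2\Bigr)^3,\qquad b^*(z)=b(z^{-1})\,\frac{10-3z-3z^{-1}}4 .
\]
Let $T_3$ be convolution with the coefficients of $b^*(z)$, followed by sampling at the even points. Define $T_2$ in the same way from $b^*(z)(1+z)/2$. Then $\partial T_3=2T_2\partial$, and hence
\begin{equation}\label{comm1}
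 \partial R_3T_3=R_2T_2\partial .
\end{equation}
Both $R_3T_3$ and $R_2T_2$ have stencils of radius four. With $z=e^{-\mathrm i\xi}$,
\[
 R_3T_3e^{\mathrm i\xi x}=\bigl(b(z)+(-1)^xb(-z)\bigr)b^*(z)\,e^{\mathrm i\xi x}=\bigl(1+O(\xi^3)\bigr)e^{\mathrm i\xi x},
\]
because $b(z)b^*(z)=\cos^6(\xi/2)\bigl(1+3\sin^2(\xi/2)\bigr)=1+O(\xi^4)$ and $b(-z)=O(\xi^3)$. Differentiating at $\xi=0$ shows that $R_3T_3$ reproduces quadratic polynomials.

In particular, the rows of $I-R_3T_3$ sum to zero. Thus $I-R_3T_3=L\partial$ for an operator $L$ with stencils of radius four. Every sequence on $\mathbb Z$ is a difference of another one, so \eqref{comm1} gives
\begin{equation}\label{homotopy}
 I-R_3T_3=L\partial,\qquad I-R_2T_2=\partial L .
\end{equation}
Every affine sequence is the difference of a quadratic one. Hence $L$ annihilates affine sequences, and $R_2T_2$ reproduces them.

Let $T$ act on $u_i$ by $T_3$ in direction $i$ and by $T_2$ in the other directions. Then (b) holds, and $\dv Tu=2(T_2\otimes\dots\otimes T_2)\dv u$. Let $\Pi_j$ act only in direction $j$, by $R_3T_3$ on $u_j$ and by $R_2T_2$ on the other components. The $\Pi_j$ commute, fix affine fields, and satisfy $RT=\Pi_1\cdots\Pi_d$. By \eqref{comm1}, they preserve the constraint $\dv u=0$.

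Write $L_j$ for $L$ acting in direction $j$. If $\dv v=0$, then $L_j\partial_jv_j=-\sum_{i\ne j}\partial_iL_jv_i$, and \eqref{homotopy} yields
\[
 (I-\Pi_j)v=\sum_{i\ne j}\bigl(\partial_jL_jv_i\,e_i-\partial_iL_jv_i\,e_j\bigr).
\]
The right side is the curl of a potential with entries $\pm L_jv_i$. Define $Hu$ as the sum over $j$ of these potentials, formed with $v=\Pi_1\cdots\Pi_{j-1}u$. Telescoping proves (a). In each term, at most one operator acts in each direction, and $L_j$ annihilates affine functions. This proves (c). All the stencils have period two, so periodicity is preserved.
\end{proof}

For any field $u$ on $G$, set $u^{(\ell)}=T^{\log_2\ell}u$ and
\[
 c_\nu(u)=(Hu^{(\ell)})_{ij}(k),\qquad \nu=(\ell,k,ij).
\]
By (b) and (c), $c_\nu(u)$ depends only on $u$ in $Q(x_\nu,8\ell)$, and it vanishes if $u$ is affine there. We iterate (a) until the grid has a single point. This gives
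\begin{equation}\label{expansion}
 u=\text{a constant field}+\sum_\nu c_\nu(u)\Phi_\nu\qquad\forall u\in V .
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $s\in\{0,1\}$, and write $\nabla^0u=u$. For all coefficients $c_\nu$ and all fields $u$, divergence-free or not,
\begin{align}
 \Bigl\|\nabla^s\sum_\nu c_\nu\Phi_\nu\Bigr\|^2&\lesssim\sum_\nu\ell^{d-2s}c_\nu^2,\label{synth}\\
 \sum_\nu\ell^{d-2s}c_\nu(u)^2&\lesssim\|\nabla^su\|^2.\label{anal}
\end{align}
\end{lemma}
\begin{proof}
We use the unitary Fourier transform on each grid, with $\xi\in(-\pi,\pi]^d$ on $G$. The norm $\|\nabla^su\|^2$ is comparable to $\sum_\xi|\xi|^{2s}|\hat u(\xi)|^2$. Set
\[
 t=\ell|\xi|,\qquad \omega_\ell(\xi)=\prod_{j=1}^d(1+\ell|\xi_j|)^{-1}\le(1+t)^{-1},\qquad g(t)=\min\{t,t^{-1/4}\}.
\]
With $\ell\xi=\zeta$ understood modulo $2\pi$, we have
\begin{equation}\label{sums}
 \sum_{\xi:\,\ell\xi=\zeta}\omega_\ell(\xi)^{3/2}\lesssim1,\qquad \sum_\ell g(\ell|\xi|)^2\lesssim1 .
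\end{equation}

Componentwise, prolongation and restriction take the form
\[
 \widehat{P_\ell v}(\xi)=\ell^{d/2}b_\ell(\xi)\hat v(\ell\xi),\qquad
 \widehat{u^{(\ell)}}(\zeta)=\ell^{-d/2}\sum_{\xi:\,\ell\xi=\zeta}b_\ell^*(\xi)\hat u(\xi),
\]
where $b_\ell$ and $b_\ell^*$ are products of the one-step symbols. In each direction,
\[
 \prod_{1\le2^m<\ell}\bigl|\cos(2^m\xi_j/2)\bigr|=\Bigl|\frac{\sin(\ell\xi_j/2)}{\ell\sin(\xi_j/2)}\Bigr|\lesssim(1+\ell|\xi_j|)^{-1},
\]
and
\[
 \prod_{1\le2^m<\ell}\bigl(1+3\sin^2(2^m\xi_j/2)\bigr)\lesssim(1+\ell|\xi_j|)^2 .
\]
For the second bound, the factors with $2^m|\xi_j|\le1$ have a bounded product. There are at most $1+\log_2(1+\ell|\xi_j|)$ other factors, each at most four. The first product occurs at least twice in $|b_\ell|$. In $|b_\ell^*|$ it occurs at least three times, and the second product occurs once. Therefore
\[
 |b_\ell|\lesssim\omega_\ell^2,\qquad |b_\ell^*|\lesssim\omega_\ell .
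\]

To prove \eqref{synth}, collect the coefficients of level $\ell$ in a potential $c_\ell$, and let $u=\sum_\ell P_\ell\curl c_\ell$. The symbol of $\curl$ at $\ell\xi$ is $O(\min\{1,t\})$, and $t^s\omega_\ell\le1$. Hence
\[
 |\xi|^s|\hat u(\xi)|\lesssim\sum_\ell\ell^{d/2-s}t^s\min\{1,t\}\,\omega_\ell^2\,|\hat c_\ell(\ell\xi)|
 \le\sum_\ell g(t)\,\ell^{d/2-s}\omega_\ell^{3/4}|\hat c_\ell(\ell\xi)| .
\]
Apply the Cauchy--Schwarz inequality in $\ell$, sum over $\xi$, and use \eqref{sums}. This gives \eqref{synth}.

By Lemma~\ref{lem:twogrid}(c), $(Hv)(x)$ is a bounded combination of second differences of $v$ in $Q(x,4)$. Their symbols at $\ell\xi$ are $O(\min\{1,t\}^2)$. Using Cauchy--Schwarz and the first bound in \eqref{sums}, we obtain
\[
 \ell^d\|Hu^{(\ell)}\|^2\lesssim\sum_\zeta\Bigl(\sum_{\ell\xi=\zeta}\min\{1,t\}^2\omega_\ell|\hat u(\xi)|\Bigr)^2
 \lesssim\sum_{\xi\ne0}\min\{t^4,t^{-1/2}\}|\hat u(\xi)|^2 .
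\]
Multiply by $\ell^{-2s}=|\xi|^{2s}t^{-2s}$ and note that $t^{-2s}\min\{t^4,t^{-1/2}\}\le g(t)^2$. Summing over $\ell$ proves \eqref{anal}.
\end{proof}

\section{Local estimates}\label{s4}
We now transfer Lemma~\ref{lem:fourier} to the model energy, and then compare the model energy with the true one. We repeatedly use the following fact. If a seminorm on a finite-dimensional space vanishes on the kernel of a second seminorm, then it is bounded by a multiple of the second.

\subsection{Estimates for the far nodes}\label{s41}
We need a discrete form of Korn's inequality on cubes.

\begin{lemma}\label{lem:korn}
Let $r\ge1$ be an integer and let $u$ be a field.
\begin{itemize}
\item[(a)] If $\eps u=0$ on $Q(y,r+1)$, then $u$ is rigid on $Q(y,r)$.
\item[(b)] There is a rigid field $q$ on $Q=Q(y,r)$ such that
\[
 \|u-q\|_Q\le\|u\|_Q,\qquad \|u-q\|_Q\lesssim r\|\eps u\|_{Q(y,r+2)} .
\]
\end{itemize}
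\end{lemma}
\begin{proof}
We work on $\mathbb Z^d$. Let $\Delta_j$ be the centered difference with half steps. At its staggered position, $(\eps u)_{ij}=\frac12(\Delta_ju_i+\Delta_iu_j)$. Since the $\Delta_j$ commute,
\[
 \Delta_j\Delta_ku_i=\Delta_j(\eps u)_{ik}+\Delta_k(\eps u)_{ij}-\Delta_i(\eps u)_{jk}.
\]
In case (a), all second differences of $u$ inside $Q(y,r)$ therefore vanish. So $u$ is affine there, and $\eps u(y)=0$ makes it rigid.

For (b), let $\mathcal Iu$ interpolate each component multilinearly on its own staggered lattice. This reproduces affine fields. On the unit cell $C_x$ centered at $x$, it depends only on $u$ in $Q(x,1)$. By (a) and finite dimensionality,
\[
 \|\eps(\mathcal Iu)\|_{L^2(C_x)}\lesssim\|\eps u\|_{Q(x,2)} .
\]
The union of the cells $C_x$, $x\in Q$, is a cube of side $2r+1$. The continuous Korn--Poincar\'e inequality on this cube gives a rigid motion $q$ with $\|\mathcal Iu-q\|_{L^2}\lesssim r\|\eps u\|_{Q(y,r+2)}$. Again by finite dimensionality, $|(u-q)(x)|\lesssim\|\mathcal Iu-q\|_{L^2(C_x)}$. This proves the second inequality. Replacing $q$ by the orthogonal projection of $u|_Q$ onto the rigid fields gives both.
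\end{proof}

\begin{proposition}\label{prop:far}
For all coefficients $c_\nu$ and all fields $u$,
\begin{gather}
 \bar a(v,v)\lesssim\sum_{\nu\ \mathrm{far}}a_\nu c_\nu^2,\qquad\text{where } v=\sum_{\nu\ \mathrm{far}}c_\nu\Phi_\nu,\label{far1}\\
 \sum_{\nu\ \mathrm{far}}a_\nu c_\nu(u)^2\lesssim\bar a(u,u).\label{far2}
\end{gather}
\end{proposition}
\begin{proof}
Write $Q_y(\theta)=Q(y,\theta\delta(y))$. Go through the points with $\delta>32$ in order of decreasing $\delta$. Select a point unless it lies in $Q_y(1/8)$ for some $y$ selected earlier. The cubes $Q_y(1/8)$ of the selected points cover $\{\delta>32\}$.

The cubes $Q_y(3/4)$ miss $\Gamma$. They do not wrap around the torus, because $\delta\le n/2$. They also have bounded overlap. Indeed, if $x\in Q_y(3/4)$, then $\frac47\delta(x)\le\delta(y)\le4\delta(x)$. So the selected points $y$ with this property lie within $3\delta(x)$ of $x$ and are more than $\delta(x)/14$ apart.

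Assign each far node to one selected $y$ with $x_\nu\in Q_y(1/8)$, and let $\mathcal F_y$ be the set of nodes assigned to $y$. For $\nu\in\mathcal F_y$ we have $32\ell<\delta(x_\nu)\le\frac98\delta(y)$. Hence
\begin{equation}\label{inside}
 Q(x_\nu,8\ell)\subset Q_y(1/2).
\end{equation}
On $Q_y(3/4)$ the coefficients have constant values $\alpha_y,\beta_y,\gamma_y$. Put $\mu_y=\beta_y+\gamma_y$, so that $a_\nu=\ell^d\alpha_y+\ell^{d-2}\mu_y$ for $\nu\in\mathcal F_y$.

Let $v_y=\sum_{\nu\in\mathcal F_y}c_\nu\Phi_\nu$. By \eqref{inside}, both $v_y$ and $\nabla v_y$ are supported in $Q_y(1/2)$, and so $Ev=0$. Bounded overlap and \eqref{synth} give
\[
 \bar a(v,v)\lesssim\sum_y\bigl(\alpha_y\|v_y\|^2+\mu_y\|\nabla v_y\|^2\bigr)\lesssim\sum_{\nu\ \mathrm{far}}a_\nu c_\nu^2 .
\]

For \eqref{far2}, fix $y$ and take $q$ from Lemma~\ref{lem:korn}(b) on $Q_y(5/8)$. Since $\delta(y)>32$, the enlarged cube in that lemma lies in $Q_y(3/4)$. Choose a cut-off $0\le\chi\le1$ that equals one on $Q_y(1/2)$, vanishes outside $Q_y(9/16)$, and has Lipschitz constant $16/\delta(y)$. Set $\tilde u=\chi(u-q)$. Then $\|\tilde u\|\le\|u\|_{Q_y(3/4)}$. By \eqref{korn1} and the product rule,
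\[
 \|\nabla\tilde u\|\lesssim\|\eps\tilde u\|\lesssim\|\eps u\|_{Q_y(3/4)}+\delta(y)^{-1}\|u-q\|_{Q_y(5/8)}\lesssim\|\eps u\|_{Q_y(3/4)} .
\]
Because $q$ is affine, \eqref{inside} gives $c_\nu(\tilde u)=c_\nu(u)$ for $\nu\in\mathcal F_y$. We apply \eqref{anal} to $\tilde u$, which need not be divergence-free, and obtain
\[
 \sum_{\nu\in\mathcal F_y}a_\nu c_\nu(u)^2\lesssim\alpha_y\|u\|_{Q_y(3/4)}^2+\mu_y\|\eps u\|_{Q_y(3/4)}^2 .
\]
Since $|\eps u|\le|\nabla u|$, the right side is at most the part of the sum in \eqref{model} over $Q_y(3/4)$. Summing over $y$ proves \eqref{far2}.
\end{proof}

\subsection{Energy of a thick body}
Here $\lesssim$ may also depend on $\varphi$, $\varrho$ and the shape regularity.

\begin{proposition}\label{prop:thick}
Let $\varphi$ be stable. There is $\theta_0\in(0,1]$, depending only on $d$, $\varphi$, $\varrho$ and the shape regularity, such that every body as in Assumption~\ref{ass}(b) satisfies
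\[
 \bar e_D(u)\lesssim e_D(u)\lesssim\kappa\,\bar e_D(u)\qquad\text{for all fields }u .
\]
\end{proposition}
\begin{proof}
Let $U=\mathcal Ju$. The operator $\mathcal J$ reproduces affine fields. Suppose that $\mathcal DU=0$ on $Y_x$. Then $U$ equals a rigid motion $q$ there, and $q$ is constant if $\mathcal D$ is the gradient. Thus $\mathcal J(u-q)=0$ on $Y_x$. Applying \eqref{stable} in each direction gives $u=q$ on $Q(x,1)$, so $\mathcal Du(x)=0$. By finite dimensionality,
\begin{equation}\label{loc1}
 |\mathcal Du(x)|+\|\mathcal DU\|_{L^\infty(Y_x)}+\|\nabla^2U\|_{L^\infty(Y_x)}\lesssim\|\mathcal DU\|_{L^2(Y_x)} .
\end{equation}

Conversely, suppose that $\mathcal Du=0$ on $Q(x,\varrho)$. By Lemma~\ref{lem:korn}(a), $u$ is rigid on $Q(x,\varrho-1)$, and it is constant there if $\mathcal D$ is the gradient. These values determine $U$ on $Y_x'=x+[-2,2]^d$. Hence
\begin{equation}\label{loc2}
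 \|\mathcal DU\|_{L^\infty(Y_x')}+\|\nabla^2U\|_{L^\infty(Y_x')}\lesssim\|\mathcal Du\|_{Q(x,\varrho)} .
\end{equation}
The function $U_\tau$ interpolates $U$ at the vertices of $\tau$, so
\begin{equation}\label{interp}
 \|\nabla(U-U_\tau)\|_{L^\infty(\tau)}\lesssim\theta_0\|\nabla^2U\|_{L^\infty(\tau)} .
\end{equation}

Let $x\in I_D$. The elements contained in $Y_x$ cover $Y_x$, except for a subset of a boundary layer of thickness $\theta_0$. By \eqref{loc1} and \eqref{interp},
\[
 \|\mathcal DU\|_{L^2(Y_x)}^2\le2\sum_{\tau\subset Y_x}\|\mathcal DU_\tau\|_{L^2(\tau)}^2+C_1(\theta_0^2+\theta_0)\|\mathcal DU\|_{L^2(Y_x)}^2 .
\]
Choose $\theta_0$ so that $C_1(\theta_0^2+\theta_0)\le1/2$. Then \eqref{loc1} gives $\lambda_D|\mathcal Du(x)|^2\lesssim\sum_{\tau\subset Y_x}e_\tau$. Each element lies in a bounded number of cubes $Y_x$, so $\bar e_D\lesssim e_D$.

If $\tau$ is deep, then $\tau\subset Y'_{x_\tau}$ and $Q(x_\tau,\varrho)\subset I_D$. By \eqref{loc2} and \eqref{interp},
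\[
 e_\tau\lesssim\kappa\lambda_D|\tau|\,\|\mathcal Du\|_{Q(x_\tau,\varrho)}^2 .
\]
The elements with the same $x_\tau$ have total volume at most $4^d$. Summing over the deep elements gives $e_D\lesssim\kappa\bar e_D$.
\end{proof}

\section{Proof of Theorem \ref{thm:spec}}\label{s5}
We sum Proposition~\ref{prop:thick} over the bodies. This shows that $a$ and $\bar a$ are equivalent, with constants of the kind allowed in the theorem. Without thick bodies they are equal. In particular, $\bar a$ is positive definite on $V$, and $B_*$ is well defined.

For $u\in V$, set
\begin{equation}\label{minnorm}
 \|u\|_B^2=\min\Bigl\{\bar a(u_*,u_*)+\sum_{\nu\ \mathrm{far}}a_\nu c_\nu^2:\ u=u_*+\sum_{\nu\ \mathrm{far}}c_\nu\Phi_\nu,\ u_*\in V_*\Bigr\}.
\end{equation}
Such decompositions exist by \eqref{expansion}, and $B$ maps $V$ onto $V$. If $u=Bf$, the decomposition given by \eqref{prec} is orthogonal to every decomposition of zero, in the inner product behind \eqref{minnorm}. It is therefore the minimizer, and $\|u\|_B^2=f\cdot Bf$. This is the usual additive Schwarz identity \cite{TW}. It shows that the eigenvalues of $BA|_V$ are values of the quotient $a(u,u)/\|u\|_B^2$. It remains to compare $\|u\|_B^2$ with $\bar a(u,u)$.

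For any decomposition in \eqref{minnorm}, the triangle inequality and \eqref{far1} give
\[
 \bar a(u,u)\lesssim\bar a(u_*,u_*)+\sum_{\nu\ \mathrm{far}}a_\nu c_\nu^2 .
\]
Thus $\bar a(u,u)\lesssim\|u\|_B^2$.

For the reverse bound, put $v=\sum_{\nu\ \mathrm{far}}c_\nu(u)\Phi_\nu$ and $u_*=u-v$. By \eqref{expansion}, $u_*\in V_*$. Proposition~\ref{prop:far} gives
\[
 \bar a(v,v)\lesssim\sum_{\nu\ \mathrm{far}}a_\nu c_\nu(u)^2\lesssim\bar a(u,u).
\]
Consequently $\bar a(u_*,u_*)\le2\bar a(u,u)+2\bar a(v,v)\lesssim\bar a(u,u)$, and so $\|u\|_B^2\lesssim\bar a(u,u)$. The constants in both bounds depend only on $d$. \qed

\section{Computational cost}\label{s6}
We show that $V_*$ has a sparse representation whose matrix can be factored in $O(N)$ operations. In this section, constants may depend on the quantities named in Theorem~\ref{thm:cost}.

\subsection{Sparse representation}
A \emph{site} is a pair $(\ell,k)$ belonging to a near node, and its position is $\ell k$. Each site carries one unknown if $d=2$ and three if $d=3$.

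\begin{lemma}\label{lem:sparse}
There is a matrix $W$ with range $V_*$ whose columns are indexed by the unknowns at the sites and by the $d$ constant fields. It has $O(1)$ nonzero entries in each row. Both $W$ and $Z=W^T\bar AW$ can be assembled in $O(N)$ operations. Two sites interact in $Z$ only if their levels $\ell\le\ell'$ satisfy $\ell'\le2\ell$ and their distance is at most $w_2\ell$, where $w_2=w_1+14$.
\end{lemma}
\begin{proof}
Let the potentials $c_\ell$ be supported on the sites. Define $v_{n/2}=c_{n/2}$ and $v_\ell=c_\ell+2\widetilde Rv_{2\ell}$. By \eqref{commute},
\begin{equation}\label{pyramid}
 \sum_{\ell'\ge\ell}P_{\ell'}\curl c_{\ell'}=P_\ell\curl v_\ell .
\end{equation}
The value $(\widetilde Rv_{2\ell})(k)$ involves only points of level $2\ell$ within distance $3\ell$ of $\ell k$. We call them the parents of $(\ell,k)$. If $\delta(\ell k)\le61\ell$, all the parents are sites. In particular, the values of the $v_\ell$ at the sites are related to the $c_\ell$ by a unit triangular map. We take these values, together with a constant field, as the unknowns $z$. Let $Wz$ be the corresponding element of $V_*$.

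Fix $x\in G$, and let $\ell$ be the smallest level with $\delta(x)\le36\ell$. The near fields of smaller level vanish on $Q(x,1)$. By \eqref{pyramid}, $Wz$ is therefore equal on $Q(x,1)$ to the constant field plus $P_\ell\curl v_\ell$. This involves $v_\ell(k)$ only for $\ell k$ within $4\ell$ of $x$, where $\delta(\ell k)\le40\ell$. Each such value is either an unknown or a fixed combination of unknowns at its parents. (At level $n/2$ every point is a site.)

So $Wz$ on $Q(x,1)$ depends on the constant field and on $O(1)$ unknowns, which have level $\ell$ or $2\ell$ and lie within $7\ell$ of $x$. For $x\in\Gamma$ we have $\ell=1$. The stated sparsity pattern now follows from \eqref{model}.

The function $\delta$ is computed by breadth-first search. Each component of $\Phi_\nu$ is a product of one-dimensional functions, and these can be tabulated for all levels in $O(n)$ operations. Thus every row of $W$, and every term of \eqref{model}, is processed in $O(1)$ operations.
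\end{proof}

We have $B_*f=Wz$ for any solution of $Zz=W^Tf$. This system is consistent, because $\ker Z=\ker W$. The matrix $Z$ is positive semidefinite, so a zero pivot in Cholesky elimination has a zero row and is skipped.

\subsection{Nested dissection}
\begin{lemma}\label{lem:nd}
If $\Gamma$ is $\Lambda$-thin, then $Z$ can be ordered and factored in $O(N)$ operations. The factor has $O(n^{d-1}\log n)$ nonzero entries.
\end{lemma}
\begin{proof}
By thinness, a box with sides at most $3r$ contains $O((r/\ell)^{d-1})$ sites of level $\ell\le r$. By Lemma~\ref{lem:sparse}, each site interacts with $O(1)$ others.

\emph{The tree.} We build a tree of half-open boxes. A box of scale $r$ has integer side lengths in $[r,3r]$. The root has scale $n$ and is obtained by opening the torus along one hyperplane in each direction. These hyperplanes count as cuts of the root.

A box of scale $r\ge2$ is divided in each direction as follows. While the remaining length exceeds $3r/2$, we cut off a piece of integer length between $r/2$ and $r$. This takes at most three cuts per direction and produces boxes of scale $r/2$. Every cut has at least $r/2$ admissible positions.

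For a box $Q$ of scale $r$, let $\mathcal X_Q$ be the set of sites in $Q$ not assigned to an ancestor. We assign to $Q$ the set $S_Q\subset\mathcal X_Q$ that consists of the sites of level $r$, and of the sites of level $\ell<r$ within distance $w_2\ell$ of a cut of $Q$. By induction, $\mathcal X_Q$ contains only levels $\ell\le r$. At scale one, all remaining sites are assigned. By Lemma~\ref{lem:sparse}, sites passed to different children do not interact. Boxes with $\mathcal X_Q=\emptyset$ are discarded. The others lie within $O(r)$ of $\Gamma$, so there are $O((n/r)^{d-1})$ of scale $r$.

\emph{The separators.} A site of level $\ell$ is captured by $O(\ell)$ positions of a given cut. We choose the position that captures the fewest sites. Averaging over the admissible positions gives
\[
 |S_Q|\lesssim\sum_{\ell\le r}\frac\ell r\Bigl(\frac r\ell\Bigr)^{d-1}\lesssim s(r),\qquad
 s(r)=\begin{cases}\log_2(2r),&d=2,\\ r,&d=3.\end{cases}
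\]
The best position is found by one sweep in $O(|\mathcal X_Q|+r)$ operations. The whole tree costs $O(n^{d-1}\log n)$.

\emph{The elimination.} We eliminate children before parents, and the constant fields last. Let $\partial Q$ be the set of sites outside $\mathcal X_Q$ that interact with $\mathcal X_Q$. These sites belong to separators of ancestors of $Q$. A column of the factor belonging to $S_Q$ has nonzero entries only in $S_Q$, in $\partial Q$ and at the constants. With $f_Q=|S_Q|+|\partial Q|+1$, the work is therefore $O(\sum_Q|S_Q|f_Q^2)$, and the storage is $O(\sum_Q|S_Q|f_Q)$.

Fix scales $r<r'$. For $Q$ of scale $r$, let $f_{Q,r'}$ count the sites of $\partial Q$ in the separator of its ancestor of scale $r'$. The sets $\mathcal X_Q$ of scale $r$ are disjoint, so each site lies in $\partial Q$ for $O(1)$ such boxes. Hence the sum of $f_{Q,r'}$ over the descendants of one ancestor is $O(s(r'))$. For $p=1,2$ it follows that $\sum_Qf_{Q,r'}^p\lesssim(n/r')^{d-1}s(r')^p$. Minkowski's inequality gives
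\[
 \Bigl(\sum_{Q\text{ of scale }r}f_Q^p\Bigr)^{1/p}\lesssim\sum_{r'\ge r}(n/r')^{(d-1)/p}s(r'),
\]
where all scales are powers of two.

For $d=3$, the right side is $O(n\log(2n/r))$ when $p=2$, and $O(n^2/r)$ when $p=1$. The work is then
\[
 O\Bigl(\sum_rr\,n^2\log^2(2n/r)\Bigr)=O(n^3),
\]
and the storage is $O(n^2\log n)$. For $d=2$, the right side is $O((n/r)^{1/p}\log(2r))$. Both work and storage are then $O(\sum_r(n/r)\log^3(2r))=O(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cost}}
The sets $I_D$, the coefficients in \eqref{model}, the matrix $E$ and the set $\Gamma$ are found in $O(N+N_s)$ operations, by loops over the cells, the elements, the boundary facets and the entries of $K_0$. Lemmas~\ref{lem:sparse} and~\ref{lem:nd} complete the set-up. They also show that $B_*$ is applied in $O(N)$ operations.

The numbers $\Phi_\nu\cdot f$ are the entries of $\curl^TP_\ell^Tf$, and they are computed for all levels by successive applications of $R^T$. The far sum in \eqref{prec} is formed by successive applications of $R$. Both take $O(N)$ operations, and a product with $A$ takes $O(N+N_s)$. By Theorem~\ref{thm:spec}, PCG started from zero reduces the energy error by the factor $\eta$ in $O(\sqrt{C/c}\,\log(2/\eta))$ iterations. \qed

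\section{Conclusions}\label{s7}
We have shown that the semi-implicit immersed boundary system can be solved in linear time per digit, uniformly in the stiffness, in two and three dimensions. The result covers thin structures with any local positive semidefinite stiffness and any compactly supported kernel. It also covers thick bodies of arbitrary modulus and shape, and arbitrary jumps in density and viscosity.

The results have three limitations. First, thick bodies require a stable kernel, a sufficiently fine structural mesh and bounded anisotropy. This excludes thick bodies that are coupled by Peskin's four-point kernel or that resist only along fibers. Second, the cost depends on $\Lambda$, although the condition number does not. We therefore do not obtain linear cost for suspensions whose total surface area is unbounded. Third, the analysis is in exact arithmetic, the constants have not been optimized, and we report no computations.

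\begin{thebibliography}{99}
\bibitem{Pe72} C.~S. Peskin, Flow patterns around heart valves: a numerical method, \emph{J. Comput. Phys.} 10 (1972).
\bibitem{Pe02} C.~S. Peskin, The immersed boundary method, \emph{Acta Numer.} 11 (2002).
\bibitem{LG} J.~H. Lee and B.~E. Griffith, On the Lagrangian--Eulerian coupling in the immersed finite element/difference method, arXiv:2105.14536.
\bibitem{WVLG} D. Wells, B. Vadala-Roth, J.~H. Lee and B.~E. Griffith, A nodal immersed finite element-finite difference method, arXiv:2111.09958.
\bibitem{SW} J.~M. Stockie and B.~R. Wetton, Analysis of stiffness in the immersed boundary method and implications for time-stepping schemes, \emph{J. Comput. Phys.} 154 (1999).
\bibitem{TP} C. Tu and C.~S. Peskin, Stability and instability in the computation of flows with moving immersed boundaries: a comparison of three methods, \emph{SIAM J. Sci. Statist. Comput.} 13 (1992).
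\bibitem{NFGK} E.~P. Newren, A.~L. Fogelson, R.~D. Guy and R.~M. Kirby, Unconditionally stable discretizations of the immersed boundary equations, \emph{J. Comput. Phys.} 222 (2007).
\bibitem{HS} T.~Y. Hou and Z. Shi, Removing the stiffness of elastic force from the immersed boundary method for the 2D Stokes equations, \emph{J. Comput. Phys.} 227 (2008).
\bibitem{MP} Y. Mori and C.~S. Peskin, Implicit second-order immersed boundary methods with boundary mass, \emph{Comput. Methods Appl. Mech. Engrg.} 197 (2008).
\bibitem{CFR} H.~D. Ceniceros, J.~E. Fisher and A.~M. Roma, Efficient solutions to robust, semi-implicit discretizations of the immersed boundary method, \emph{J. Comput. Phys.} 228 (2009).
\bibitem{ZGP} Q. Zhang, R.~D. Guy and B. Philip, A projection preconditioner for solving the implicit immersed boundary equations, \emph{Numer. Math. Theory Methods Appl.} 7 (2014).
\bibitem{GPG} R.~D. Guy, B. Philip and B.~E. Griffith, Geometric multigrid for an implicit-time immersed boundary method, \emph{Adv. Comput. Math.} 41 (2015).
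\bibitem{BKAGG} A.~P.~S. Bhalla, M.~G. Knepley, M.~F. Adams, R.~D. Guy and B.~E. Griffith, Scalable smoothing strategies for a geometric multigrid method for the immersed boundary equations, arXiv:1612.02208.
\bibitem{GG} C. Gruninger and B.~E. Griffith, Coupling-aware Vanka smoothing for multigrid preconditioning of the implicit immersed boundary equations, arXiv:2608.14310.
\bibitem{BHKMZ} A. Budi\v sa, X. Hu, M. Kuchta, K.-A. Mardal and L. Zikatanov, Algebraic multigrid methods for metric-perturbed coupled problems, arXiv:2305.06073.
\bibitem{Fe} M. Feder, Operator preconditioning for fictitious domain discretizations of elliptic interface problems, arXiv:2611.38685.
\bibitem{BPX} J.~H. Bramble, J.~E. Pasciak and J. Xu, Parallel multilevel preconditioners, \emph{Math. Comp.} 55 (1990).
\bibitem{LR} P.~G. Lemari\'e-Rieusset, Analyses multi-r\'esolutions non orthogonales, commutation entre projecteurs et d\'erivation et ondelettes vecteurs \`a divergence nulle, \emph{Rev. Mat. Iberoam.} 8 (1992).
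\bibitem{CDF} A. Cohen, I. Daubechies and J.-C. Feauveau, Biorthogonal bases of compactly supported wavelets, \emph{Comm. Pure Appl. Math.} 45 (1992).
\bibitem{KM} B.~N. Khoromskij and J.~M. Melenk, Boundary concentrated finite element methods, \emph{SIAM J. Numer. Anal.} 41 (2003).
\bibitem{SVZ} R. Scheichl, P.~S. Vassilevski and L.~T. Zikatanov, Multilevel methods for elliptic problems with highly varying coefficients on nonaligned coarse grids, \emph{SIAM J. Numer. Anal.} 50 (2012).
\bibitem{LGR} T. Ludescher, S. Gross and A. Reusken, A multigrid method for unfitted finite element discretizations of elliptic interface problems, arXiv:1807.10196.
\bibitem{Ge} A. George, Nested dissection of a regular finite element mesh, \emph{SIAM J. Numer. Anal.} 10 (1973).
\bibitem{GT} J.~R. Gilbert and R.~E. Tarjan, The analysis of a nested dissection algorithm, \emph{Numer. Math.} 50 (1987).
\bibitem{TW} A. Toselli and O. Widlund, \emph{Domain Decomposition Methods: Algorithms and Theory}, Springer, 2005.
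\end{thebibliography}
\end{document}
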